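\documentclass[11pt]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}^{n}_{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hess}{\operatorname{Hess}}
\numberwithin{equation}{section}

\begin{document}

\title[Brownian couplings of deterministic distance]{Brownian couplings of deterministic distance in model spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60J65. Secondary 58J65.}
\keywords{Couplings, Brownian motion, constant curvature}

\begin{abstract}
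Pascu and Popescu determined the functions of time which occur as the distance between two co-adapted Brownian motions on the model space $\M$ of dimension $n$ and constant curvature $K$. We give a short proof of their theorem which treats all curvatures together and includes antipodal starting points. The bounds on the distance follow from the triangle inequality, with no stochastic calculus. For the converse we place two points on a fixed geodesic at the required distance, and move both by one random isometry, which solves a linear equation with deterministic coefficients. Both directions rest on the same two formulas for the Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

In Rad\'o's \emph{Lion and Man} problem \cite{Littlewood}, one player tries to close the distance and the other tries to keep it open. If both must move as Brownian motions, a player can only choose how his increments are correlated with those of his opponent, and a strategy becomes a \emph{co-adapted coupling}. The classical strategy for the Lion is the mirror coupling of Lindvall and Rogers \cite{LR}, carried over to manifolds by Kendall \cite{Kendall86} and Cranston \cite{Cranston}. Good strategies for the Man are the shy couplings studied in \cite{BBC,Kendall09}.

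Pascu and Popescu \cite{PP} asked when the distance between the players can be a prescribed function $\rho$ of time. They answered the question on the model spaces $\M$: the Euclidean space for $K=0$, the sphere of radius $1/\sqrt K$ for $K>0$, and the hyperbolic space of curvature $K$ for $K<0$. For $n\ge2$, the distance can stay constant but cannot decrease in the first case, can decay exponentially in the second, and must grow in the third. The purpose of this paper is to give a simpler proof of their result, which we now state.

\begin{theorem}[{\cite[Theorem 1.1]{PP}}]\label{t:main}
Let $n\ge1$ and $K\in\R$, let $x\neq y$ be points of $\M$, and let $\rho:[0,\infty)\to[0,\infty)$ satisfy $\rho(0)=d(x,y)$. The following are equivalent.
\begin{enumerate}
\item Some co-adapted coupling $(X,Y)$ of Brownian motions on $\M$ started at $(x,y)$ has $d(X(t),Y(t))=\rho(t)$ for all $t\ge0$.
\item The function $\rho$ is locally absolutely continuous and, for almost every $t\geq0$,
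\begin{equation}\label{e:main}
-(n-1)\sqrt{K}\tan\left(\tfrac{\sqrt{K}\rho(t)}{2}\right)\le \rho'(t)\le -(n-1)\sqrt{K}\tan\left(\tfrac{\sqrt{K}\rho(t)}{2}\right)+\tfrac{2(n-1)\sqrt{K}}{\sin(\sqrt{K}\rho(t))}.
\end{equation}
\end{enumerate}
For $n=1$, view the space as a circle centered at $0\in\mathbb C$, as $\R$, or as $(0,\infty)$, according as $K>0$, $K=0$ or $K<0$. The couplings in \textup{(1)} are then of the form $Y=e^{i\theta}X$, $Y=X+\theta$ or $Y=\theta X$, respectively, with a real constant $\theta$ which is positive in the last case.
\end{theorem}

For $K=0$, \eqref{e:main} means its limit $0\le\rho'\le2(n-1)/\rho$. No condition is imposed at times when a term of \eqref{e:main} is undefined. We will see that this only matters when $x$ and $y$ are antipodal, a case which the proof in \cite{PP} leaves out.

The statement in \cite{PP} has ``continuous'' where we have ``locally absolutely continuous''. The latter is what the proof there uses, since it recovers $\rho$ by integrating its derivative, and it is how the result is quoted in \cite{CJK}. With continuity alone the statement is false; see Remark~\ref{r:cantor}.

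The proof in \cite{PP} treats the three geometries separately. It first represents an arbitrary co-adapted coupling by two matrix-valued processes, using a lemma of Kendall \cite{Kendall09} and, on the sphere, the frame bundle. It then applies It\^o's formula to the distance and solves the resulting matrix constraints. The intrinsic arguments for more general manifolds, due to Pascu and Popescu \cite{PP16} and to Cho, Jang and Kim \cite{CJK}, also work with correlation matrices, together with frame bundles and the second variation of the distance in both endpoints.

We need none of these tools. Consider a geodesic segment of length $\rho$. At an endpoint, the upper bound in \eqref{e:main} is the Laplacian of the distance to the midpoint, and the lower bound is the Laplacian of the distance to the perpendicular bisector. The necessity of \eqref{e:main} therefore comes down to the triangle inequality. For sufficiency we average the two corresponding decompositions of the Laplacian, and read off a random motion of the segment under which both endpoints are Brownian. The distance is then correct by construction.

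The ingredients have precedents. Signed distances to hypersurfaces serve as Lipschitz test functions in the work of von Renesse and Sturm \cite{vRS} and of Ollivier \cite[Section 8]{Ollivier} on Ricci curvature. Moving two points by a single random isometry is an idea of Thierry L\'evy, recorded in \cite[Section 6]{PP}, who used Brownian motion on $O(3)$ to get a fixed-distance coupling on $\mathbb S^2$. Our construction extends his to every admissible $\rho$, $n$ and $K$. It is also related to skew-product decompositions \cite{PR,Liao}.

Section~\ref{s:prelim} sets up the notation and proves the two formulas for the Laplacian. Section~\ref{s:nec} shows that (1) implies (2). Section~\ref{s:suf} constructs the couplings and completes the proof, and Section~\ref{s:rem} collects some consequences.

\section{Preliminaries}\label{s:prelim}

Write $M=\M$, and let $D$ be its diameter, so that $D=\pi/\sqrt K$ if $K>0$ and $D=\infty$ otherwise. The real functions
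\[
s(r)=\frac{\sin(\sqrt K r)}{\sqrt K},\qquad c(r)=\cos(\sqrt K r)\qquad(s(r)=r\text{ if }K=0)
\]
satisfy $s'=c$, $c'=-Ks$ and $c^2+Ks^2=1$. For $0<|r|<D/2$ define the odd functions
\[
a(r)=-(n-1)K\frac{s(r)}{c(r)},\qquad b(r)=(n-1)\frac{c(r)}{s(r)}.
\]
Since $b(r)-a(r)=2(n-1)/s(2r)$, when $0<\rho<D$ the inequality \eqref{e:main} reads
\begin{equation}\label{e:ab}
a(\rho/2)\le\rho'\le b(\rho/2).
\end{equation}

Let $\Delta$ be the Laplacian of $M$ and $P_t$ the transition semigroup of Brownian motion, with generator $\frac12\Delta$. It satisfies $P_t1=1$ and commutes with isometries. As in \cite{PP}, a pair $(X,Y)$ of continuous $M$-valued processes is a \emph{co-adapted coupling} of Brownian motions if both $Z=X$ and $Z=Y$ satisfy
\begin{equation}\label{e:coad}
\E\big[f(Z(t+h))\,\big|\,\F_t\big]=P_hf(Z(t))\qquad(t,h\ge0,\ f\text{ bounded and Borel}),
\end{equation}
where $(\F_t)$ is the filtration generated by the pair. By the tower property, it is enough to check this for a larger filtration. We use the standard martingale characterization of Brownian motion (\cite[Section 1.3]{Hsu}, \cite[Theorem 4.4.2]{EK}): a continuous adapted process $Z$ satisfies \eqref{e:coad} if $f(Z(t))-\frac12\int_0^t\Delta f(Z(u))\,du$ is a martingale for every $f\in C_c^\infty(M)$.

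We also use that, for a bounded Borel function $f$ which is smooth near $z$,
\begin{equation}\label{e:small}
P_hf(z)=f(z)+\tfrac h2\Delta f(z)+o(h)\qquad(h\downarrow0).
\end{equation}
For a constant plus a function in $C_c^\infty(M)$, this is Dynkin's formula. A general $f$ lies between the two such functions $\chi f\pm\|f\|_\infty(1-\chi)$, where $\chi$ is a cutoff equal to $1$ near $z$, and both agree with $f$ near $z$.

Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$. We realize $M$ as the component containing $e_0$ of
\[
\{z\in\R^{n+1}:z_0^2+K(z_1^2+\dots+z_n^2)=1\},
\]
with the metric $K^{-1}dz_0^2+dz_1^2+\dots+dz_n^2$, the first term being omitted if $K=0$. This is the usual sphere, hyperplane or hyperboloid model. The covariant acceleration of a curve at $z$ is the tangential part of its ordinary acceleration in the splitting $\R^{n+1}=T_zM\oplus\R z$. The isometries of $M$ are restrictions of linear maps. They form a closed matrix group $\G$, which is transitive on the ordered pairs of points at any given distance.

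Fix the unit speed geodesic $\gamma(r)=c(r)e_0+s(r)e_1$. The Lie algebra of $\G$ contains the infinitesimal translations and rotations
\[
T_iz=z_0e_i-Kz_ie_0\quad(1\le i\le n),\qquad R_iz=z_1e_i-z_ie_1\quad(2\le i\le n),
\]
and $e^{uT_1}\gamma(r)=\gamma(r+u)$. For $A$ in the Lie algebra, put $\partial_Af(z)=\frac{d}{du}\big|_{u=0}f(e^{uA}z)$.

The next lemma is the expression of $\Delta$, along $\gamma$, in Fermi coordinates about the hypersurface $\{z_1=0\}$ and in polar coordinates about $e_0$.

\begin{lemma}\label{l:lap}
Let $0<|r|<D/2$ and let $f$ be smooth near $\gamma(r)$. At the point $\gamma(r)$,
\begin{align}
\Delta f&=\partial_{T_1}^2f+a(r)\,\partial_{T_1}f+\frac1{c(r)^2}\sum_{i=2}^n\partial_{T_i}^2f,\label{e:fermi}\\
\Delta f&=\partial_{T_1}^2f+b(r)\,\partial_{T_1}f+\frac1{s(r)^2}\sum_{i=2}^n\partial_{R_i}^2f.\label{e:polar}
\end{align}
\end{lemma}

\begin{proof}
We suppress the argument $r$. The vectors $\gamma',e_2,\dots,e_n$ form an orthonormal basis of $T_\gamma M$, so $\Delta f=\partial_{T_1}^2f+\sum_{i\ge2}\Hess f(e_i,e_i)$. For $i\ge2$, the curves $e^{uT_i}\gamma$ and $e^{uR_i}\gamma$ have at $u=0$ the velocities $ce_i$ and $se_i$, and the accelerations
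\[
-Kce_0=-Kc(c\gamma-s\gamma')\qquad\text{and}\qquad-se_1=-s(Ks\gamma+c\gamma').
\]
Their covariant accelerations are therefore $Kcs\,\gamma'$ and $-cs\,\gamma'$, and
\[
\partial_{T_i}^2f=c^2\Hess f(e_i,e_i)+Kcs\,\partial_{T_1}f,\qquad
\partial_{R_i}^2f=s^2\Hess f(e_i,e_i)-cs\,\partial_{T_1}f.
\]
Solve each equation for $\Hess f(e_i,e_i)$ and sum over $i$.
\end{proof}

We also record that solutions of \eqref{e:ab} cannot leave $(0,D)$.

\begin{lemma}\label{l:stay}
Let $\rho:[0,\infty)\to[0,\infty)$ be continuous and let $U=\{t:0<\rho(t)<D\}$. Suppose that on $U$ the function $\rho$ is locally absolutely continuous and satisfies \eqref{e:ab} almost everywhere. If $t_0\in U$, then $[t_0,\infty)\subset U$.
\end{lemma}

\begin{proof}
Put $k=(n-1)K/2$ and suppose that $[t_0,t_1)\subset U$. On this interval $e^{kt}s(\rho(t)/2)$ is non-decreasing, by the lower bound in \eqref{e:ab}, so $\rho(t_1)\neq0$. If $K>0$, then $e^{kt}c(\rho(t)/2)$ is non-decreasing, by the upper bound, so $\rho(t_1)\ne D$. Hence there is no first exit time from $U$ after $t_0$.
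\end{proof}

\section{Bounds on a deterministic distance in $\M$}\label{s:nec}

\begin{theorem}\label{t:nec}
Let $(X,Y)$ be a co-adapted coupling of Brownian motions on $M$ whose distance is a deterministic function $\rho$, with $\rho(0)>0$. Then $\rho$ is locally absolutely continuous and satisfies \eqref{e:main} almost everywhere. If $\rho(0)<D$, it is locally Lipschitz.
\end{theorem}

\begin{proof}
The function $\rho$ is continuous because the paths are. Fix $t$ with $0<\rho(t)<D$, and put $r=\rho(t)/2$.

Let $\psi(z)=d(e_0,z)$, and let $\varphi(z)$ be the signed distance from $z$ to the hypersurface $\{z_1=0\}$, so that $s(\varphi(z))=z_1$. Both functions are smooth near $\gamma(\pm r)$, and $\varphi(\gamma(u))=u$, $\psi(\gamma(u))=|u|$ for $|u|<D/2$. For $i\geq2$, $\varphi$ is invariant under $e^{uT_i}$ and $\psi$ under $e^{uR_i}$. Thus \eqref{e:fermi} and \eqref{e:polar} give
\begin{equation}\label{e:test}
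\Delta\varphi(\gamma(\pm r))=\pm a(r),\qquad\Delta\psi(\gamma(\pm r))=b(r).
\end{equation}
Fix $L>\rho(t)$ and truncate $\varphi$ and $\psi$ to take values in $[-L,L]$, keeping their names. This changes nothing near $\gamma(\pm r)$. Since $\varphi$ is $1$-Lipschitz, and by the triangle inequality,
\begin{equation}\label{e:triangle}
\varphi(z)-\varphi(w)\le d(z,w)\le\psi(z)+\psi(w)\qquad\text{whenever }d(z,w)\le L.
\end{equation}

Let $h>0$ be so small that $\rho(t+h)\le L$. By \eqref{e:coad}, the conditional law of $(X(t+h),Y(t+h))$ given $\F_t$ almost surely has marginals $P_h(X(t),\cdot)$ and $P_h(Y(t),\cdot)$, and it is carried by the pairs at distance $\rho(t+h)$. Take one such outcome, and apply an isometry sending $(X(t),Y(t))$ to $(\gamma(r),\gamma(-r))$. Integrating \eqref{e:triangle} against the resulting law gives
\[
P_h\varphi(\gamma(r))-P_h\varphi(\gamma(-r))\le\rho(t+h)\le P_h\psi(\gamma(r))+P_h\psi(\gamma(-r)).
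\]
By \eqref{e:small} and \eqref{e:test}, this says that
\begin{equation}\label{e:dini}
\rho(t)+h\,a(r)+o(h)\le\rho(t+h)\le\rho(t)+h\,b(r)+o(h).
\end{equation}

By Dini's theorem \cite[Chapter VI]{Saks}, if the upper and lower right derivatives of a continuous function lie in $[\alpha,\beta]$ at every point of an interval, then so do all its difference quotients there. Hence $\rho$ is locally Lipschitz on $U=\{t:0<\rho(t)<D\}$, and it satisfies \eqref{e:ab} at every point of $U$ where it is differentiable. If $\rho(0)<D$, then $U=[0,\infty)$ by Lemma~\ref{l:stay}, and we are done.

If $\rho(0)=D$, the same lemma shows that either $\rho\equiv D$, or $\rho=D$ on some $[0,t_0]$ and $U=(t_0,\infty)$. In the second case $\rho'\le b(\rho/2)$ is bounded above near $t_0$. By monotone convergence, the identity $\rho(t)-\rho(u)=\int_u^t\rho'$ persists as $u\downarrow t_0$. So $\rho$ is absolutely continuous near $t_0$ as well.
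\end{proof}

\section{Brownian couplings of prescribed distance in $\M$}\label{s:suf}

Let $\rho$ satisfy condition (2) of Theorem~\ref{t:main}, with $\rho(0)=d(x,y)\in(0,D)$, and put $r(t)=\rho(t)/2$. By Lemma~\ref{l:stay}, $0<r(t)<D/2$ for all $t$. By \eqref{e:ab}, there is a Borel function $\lambda:[0,\infty)\to[0,1]$ such that
\begin{equation}\label{e:lambda}
\rho'=\lambda\,a(r)+(1-\lambda)\,b(r)\qquad\text{almost everywhere.}
\end{equation}
Let $A_1(t),\dots,A_{2n-1}(t)$ be the matrices
\begin{equation}\label{e:A}
T_1,\qquad\frac{\sqrt{\lambda(t)}}{c(r(t))}\,T_i,\qquad\frac{\sqrt{1-\lambda(t)}}{s(r(t))}\,R_i\qquad(2\le i\le n).
\end{equation}
Choose $g\in\G$ with $g\gamma(r(0))=x$ and $g\gamma(-r(0))=y$. For a Brownian motion $B$ in $\R^{2n-1}$, consider the linear It\^o equation
\begin{equation}\label{e:G}
dG=\sum_jGA_j\,dB_j+\frac12\sum_jGA_j^2\,dt,\qquad G(0)=g.
\end{equation}
Its coefficients are deterministic and locally bounded, so it has a unique solution for all $t\geq0$. In Stratonovich form it reads $dG=G\circ dN$, where $N=\sum_j\int A_j\,dB_j$ is a continuous martingale in the Lie algebra of $\G$. A Stratonovich equation whose vector fields are tangent to a closed submanifold preserves that submanifold \cite[Section 1.2]{Hsu}. Thus $G(t)\in\G$ for all $t$.

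\begin{theorem}\label{t:suf}
The processes
\[
X(t)=G(t)\gamma(r(t)),\qquad Y(t)=G(t)\gamma(-r(t))
\]
form a co-adapted coupling of Brownian motions started at $(x,y)$, and $d(X(t),Y(t))=\rho(t)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
The distance is $2r(t)=\rho(t)$, because $G(t)$ is an isometry.

Add $\lambda(t)$ times \eqref{e:fermi} to $1-\lambda(t)$ times \eqref{e:polar}. Since $a$ and $b$ are odd while $c^2$ and $s^2$ are even, \eqref{e:lambda} gives, for almost every $t$,
\begin{equation}\label{e:mix}
\Delta=\sum_j\partial_{A_j(t)}^2\pm\rho'(t)\,\partial_{T_1}\qquad\text{at the point }\gamma(\pm r(t)).
\end{equation}
Let $Z(t)=G(t)\gamma(\pm r(t))$ be either process, let $f\in C_c^\infty(M)$, and write $f_t(z)=f(G(t)z)$. It\^o's formula for the smooth function $(g,u)\mapsto f(g\gamma(u))$ on $\G\times\R$ gives
\[
df(Z(t))=\sum_j\partial_{A_j}f_t\,dB_j+\frac12\Big(\sum_j\partial_{A_j}^2f_t\pm\rho'\,\partial_{T_1}f_t\Big)dt,
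\]
with all derivatives evaluated at $\gamma(\pm r(t))$. By \eqref{e:mix}, the expression in parentheses is $\Delta f_t(\gamma(\pm r(t)))$. This equals $\Delta f(Z(t))$, again because $G(t)$ is an isometry. Hence $f(Z(t))-\frac12\int_0^t\Delta f(Z(u))\,du$ is a local martingale for the filtration of $B$. It is bounded on bounded time intervals, so it is a martingale, and \eqref{e:coad} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorems~\ref{t:nec} and~\ref{t:suf} prove the equivalence, except for the existence of the coupling when $K>0$ and $\rho(0)=D$. We obtain this case as a limit.

First, $\rho\le D$. Otherwise $\rho$ would be non-constant on an interval where $D<\rho<2D$. There $\sin(\sqrt K\rho)<0$, so \eqref{e:main} is impossible if $n\ge2$ and forces $\rho'=0$ if $n=1$.

Choose points $y_m\to y$ with $0<d(x,y_m)<D$, and put $\rho_m=\min\{\rho,d(x,y_m)\}$. Since $a\le0\le b$ on $(0,D/2)$, each $\rho_m$ satisfies (2). Theorem~\ref{t:suf} gives couplings $(X_m,Y_m)$ started at $(x,y_m)$ with distance $\rho_m$. Their marginal laws are those of Brownian motions with convergent starting points, so the joint laws are tight on $C([0,\infty),M\times M)$. Any subsequential limit $(X,Y)$ starts at $(x,y)$ and has distance $\lim\rho_m=\rho$. Condition \eqref{e:coad} is equivalent to
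\[
\E\big[\big(f(Z(t+h))-P_hf(Z(t))\big)\,\Phi\big]=0
\]
for all $f\in C(M)$ and all bounded continuous functions $\Phi$ of the two paths on $[0,t]$. As $P_hf$ is continuous, this condition passes to the limit.

Finally, let $n=1$. Then $a=b=0$, so $\rho$ is constant. The quotient $Y(t)/X(t)$, or the difference $Y(t)-X(t)$ if $K=0$, can therefore take at most two values. Being continuous in $t$, it keeps its initial value.
\end{proof}

\section{Corollaries and Remarks}\label{s:rem}

The construction is especially simple for the fixed-distance couplings found in \cite{PP}.

\begin{corollary}
Let $K\ge0$ and $0<d(x,y)<D$. Solving \eqref{e:G} with the constant matrices $T_1,\dots,T_n$, $\sqrt KR_2,\dots,\sqrt KR_n$ gives a co-adapted coupling with $d(X(t),Y(t))=d(x,y)$ for all $t\geq0$.
\end{corollary}

\begin{proof}
We have $c^2a+Ks^2b=0$, so \eqref{e:lambda} holds for constant $\rho$ with $\lambda=c(r)^2$ and $1-\lambda=Ks(r)^2$. Substitute these values in \eqref{e:A}.
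\end{proof}

For $n=2$ and $K=1$ these three matrices are the standard basis of $\mathfrak{so}(3)$, and we recover L\'evy's coupling.

\begin{remark}
The extreme strategies in the Lion and Man problem correspond to the extreme values of $\lambda$. The Lion prefers $\lambda\equiv1$. Then $G$ is driven by translations alone, and
\[
s(\rho(t)/2)=e^{-(n-1)Kt/2}s(\rho(0)/2).
\]
The Man prefers $\lambda\equiv0$. Then the segment slides along its own geodesic and turns about its midpoint, and
\[
c(\rho(t)/2)=e^{-(n-1)Kt/2}c(\rho(0)/2)\quad(K\ne0),\qquad\rho(t)^2=\rho(0)^2+4(n-1)t\quad(K=0).
\]
\end{remark}

\begin{remark}\label{r:cantor}
Absolute continuity cannot be weakened to continuity in Theorem~\ref{t:main}. Take $K=0$, and let $\rho-1$ be the Cantor function, extended by $1$ for $t\ge1$. Then $\rho$ is continuous and $\rho'=0$ almost everywhere, so \eqref{e:main} holds almost everywhere. But $\rho$ is not locally Lipschitz, so by Theorem~\ref{t:nec} it is not the distance of any co-adapted coupling.
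\end{remark}

\begin{thebibliography}{99}

\bibitem{BBC} I. Benjamini, K. Burdzy and Z.-Q. Chen, \emph{Shy couplings}, Probab. Theory Related Fields \textbf{137} (2007), 345--377.

\bibitem{CJK} G. Cho, H. C. Jang and T. Kim, \emph{Deterministic-distance couplings of Brownian motions on radially isoparametric manifolds}, arXiv:2511.04431.

\bibitem{Cranston} M. Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct. Anal. \textbf{99} (1991), 110--124.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

\bibitem{Kendall86} W. S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics \textbf{19} (1986), 111--129.

\bibitem{Kendall09} W. S. Kendall, \emph{Brownian couplings, convexity, and shy-ness}, Electron. Commun. Probab. \textbf{14} (2009), 66--80.

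\bibitem{Liao} M. Liao, \emph{A decomposition of Markov processes via group actions}, J. Theoret. Probab. \textbf{22} (2009); arXiv:1412.7843.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{Littlewood} J. E. Littlewood, \emph{A Mathematician's Miscellany}, Methuen, 1953.

\bibitem{Ollivier} Y. Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. \textbf{256} (2009), 810--864.

\bibitem{PP16} M. N. Pascu and I. Popescu, \emph{Shy and fixed-distance couplings of Brownian motions on manifolds}, Stochastic Process. Appl. \textbf{126} (2016); arXiv:1210.7217.

\bibitem{PP} M. N. Pascu and I. Popescu, \emph{Couplings of Brownian motions of deterministic distance in model spaces of constant curvature}, J. Theoret. Probab. \textbf{31} (2018); arXiv:1507.05202.

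\bibitem{PR} E. J. Pauwels and L. C. G. Rogers, \emph{Skew-product decompositions of Brownian motions}, Contemp. Math. \textbf{73} (1988), 237--262.

\bibitem{vRS} M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. \textbf{58} (2005), 923--940.

\bibitem{Saks} S. Saks, \emph{Theory of the Integral}, 2nd ed., Warsaw, 1937.

\end{thebibliography}

\end{document}
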